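\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bos}{{\triangleright}}
\newcommand{\eos}{{\triangleleft}}
\newcommand{\pout}{\mathsf{out}}
\newcommand{\pin}{\mathsf{in}}
\newcommand{\Knows}{\mathsf{Knows}}
\newcommand{\Link}{\mathsf{Link}}

\title{Can We Decide Equivalence of\\ Plain Second-Order Schema Mappings?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plain second-order tuple-generating dependencies (\emph{plain SO tgds}) are
schema mappings whose rules create values with Skolem functions. Whether their
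logical equivalence is decidable has been an open problem: undecidability was
known only after adding equalities to the rules or keys to the source. We show
that it is undecidable, even when all functions are unary and every rule body is
a single atom. We first observe that implication between mappings can compare
distances in graphs. Second, we use copies of source values
to do without keys and to
remove all functions from one of the two mappings. Finally, we deduce that it is
undecidable whether a plain SO tgd is equivalent to a given GAV mapping, and
$\Sigma^0_2$-complete whether it is equivalent to some GLAV mapping, or to some
nested GLAV mapping. The same results hold for equivalence with respect to
conjunctive queries.
\end{abstract}

\section{Introduction}

A \emph{schema mapping} specifies how data stored under a source schema must be
presented under a target schema. The target often needs values that the source
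does not provide, and mapping languages create them with Skolem functions.

\begin{example}\label{ex:pseudo}
A source stores a social network in a relation $\Knows$, and the target must
publish it under pseudonyms in a relation $\Link$. We can write this as
\[
P_0:\quad \exists f\ \forall x\,y\ \big(\Knows(x,y)\rightarrow \Link(f(x),f(y))\big).
\]
The function $f$ ensures that a person has the same pseudonym in all facts.
\end{example}

Sentences of this form are called \emph{plain SO tgds}~\cite{APRR13}. They
generalize GLAV mappings and nested GLAV mappings, and they express compositions
of GLAV mappings as far as conjunctive queries (CQs) can tell. A system that
composes or generates mappings would like to discard redundant rules and
unnecessary functions.

\begin{example}\label{ex:redundant}
Consider the function-free mapping $Q_0:\Knows(x,y)\rightarrow\Link(x,y)$. It
implies $P_0$, because we can take the identity for~$f$. Hence $P_0\wedge Q_0$
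can be rewritten as~$Q_0$. By contrast, $P_0$ alone is not equivalent to any GLAV
or nested GLAV mapping~\cite{KPSS14}.
\end{example}

This raises two decision problems. The \emph{equivalence problem} asks whether
two given mappings are logically equivalent. The \emph{rewriting problem} asks
whether a given mapping is equivalent to some mapping in a simpler language.
Equivalence, and rewriting into GLAV mappings, are decidable for nested GLAV
mappings~\cite{KPSS14}. For plain SO tgds, both problems are known to be
undecidable if the source may carry \emph{keys}~\cite{FPSS15,KPSS14}. The case
without keys was left open in~\cite{KPSS14}, and equivalence is still listed as
open in~\cite{BGHMS23}.

Keys help because they force a relation to consist of paths and cycles, on which
one can lay out a computation. The mappings themselves cannot ask for this.

\begin{example}\label{ex:blowup}
Take a nonempty source for~$P_0$. Replace every person by two copies, and every
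fact by the four facts on these copies. The new source violates both unary keys
of~$\Knows$. Yet the results of applying $P_0$ to the two sources have
homomorphisms to each other, so the sources have the same solutions. Thus $P_0$
can neither count neighbors nor notice that a key fails.
\end{example}

In this paper we show that both problems are undecidable without any source
constraints, and we determine their degrees. Table~\ref{tab:results} lists the
results.

We begin (Section~\ref{sec:distance}) by looking for a quantity that survives the
operation of Example~\ref{ex:blowup}. Distance is such a quantity, and we show
that implication between suitable mappings says exactly that one of them always
produces a route at least as short as the other does.

We then prove two simplification results. Both make copies of values, as does the method of \emph{blowing
up models} of Amarilli and Benedikt~\cite{AB22}, who show that a feature of a
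problem is irrelevant by adding copies of values to a counterexample, while
keeping a homomorphism back to the original. The first result
(Section~\ref{sec:keys}) removes the need for keys. We let a mapping create
several copies of each source value, each keeping only some of its facts. Some
copies check arithmetic conditions along a path. Others are dead ends on a
genuine path, but provide a shortcut when a route exploits a key violation. The
second result (Section~\ref{sec:functions}) moves these copies into the source,
which removes all function symbols from the implying mapping.

Last (Section~\ref{sec:undec}), we apply these results to counter machines. The
first simplification settles the equivalence problem, and the two together
settle the rewriting problem.

\begin{table}[t]
\centering\small
\caption{Results for plain SO tgds without source constraints}\label{tab:results}
\medskip
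\begin{tabular}{lll}
\toprule
\textbf{Problem} & \textbf{Previously} & \textbf{This paper}\\
\midrule
Logical equivalence & Undecidable with keys & $\Pi^0_1$-complete (Thm~\ref{thm:equiv})\\
CQ-equivalence & Undecidable with keys & $\Pi^0_1$-complete (Thm~\ref{thm:equiv})\\
Equivalence to a given GAV mapping & --- & $\Pi^0_1$-complete (Thm~\ref{thm:gav})\\
Rewriting into GLAV & Undecidable with keys & $\Sigma^0_2$-complete (Thm~\ref{thm:rewrite})\\
Rewriting into nested GLAV & Undecidable with keys & $\Sigma^0_2$-complete (Thm~\ref{thm:rewrite})\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}

SO tgds were introduced to express compositions of mappings~\cite{FKPT05}. They
allow nested terms and equalities between terms, and the plain
fragment~\cite{APRR13} forbids both. Fagin, Kolaitis, Nash, and
Popa~\cite{FKNP08} introduced CQ-equivalence and studied when an SO tgd can be
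replaced by a GLAV mapping. The closest results to ours are those of Feinerer,
Pichler, Sallinger, and Savenkov~\cite{FPSS15} and of Kolaitis, Pichler,
Sallinger, and Savenkov~\cite{KPSS14}. The former prove that logical equivalence
of general SO tgds is undecidable, and need source keys for CQ-equivalence and
for the plain fragment. The latter decide implication for nested GLAV mappings,
and prove the rewriting problems undecidable in the presence of a source key. On
the positive side, implication is in NP for single rules with one function
occurrence~\cite{BNTV16}, and there are algorithms that rewrite some plain SO
tgds into nested ones~\cite{AGM13,HQ19}. Theorem~\ref{thm:rewrite} shows that no
such algorithm can be complete.

The blowing-up method is used in~\cite{AB22} to simplify result bounds on access
methods, and leads there to decidability results. Example~\ref{ex:blowup} uses such a blow-up, and
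Section~\ref{sec:functions} has a similar way of transporting
counterexamples, but our constructions add only selected facts on the copies, and we
use them for lower bounds.

We borrow three further ideas. Comparing consecutive counter values through the
costs of alternative runs comes from the undecidability of containment for
min-plus automata, due to Krob~\cite{Kro94}, in the proof by Almagor, Boker, and
Kupferman~\cite{ABK22}. That theorem does not apply directly: our sources are not
words, and our runs can move backwards. The fact that a reflexive graph retracts
onto a shortest path is folklore~\cite{HN04}. The bound on paths of nulls for
nested mappings (Lemma~\ref{lem:nested}) is due to~\cite{KPSS14}, and we include
a proof of the form that we need.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Instances.}
We have disjoint source and target schemas. An \emph{instance} is a finite set of
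facts. Source instances contain only \emph{constants}, while target instances may
also contain \emph{nulls}. A \emph{homomorphism} between target instances is a
map that sends facts to facts and fixes every constant. We write $A\to B$ if there
is one from $A$ to~$B$. A \emph{match} of a conjunction of atoms in an instance is
an assignment of its variables that sends atoms to facts. We also speak of a
match of an instance, by reading its values as variables.

\paragraph{Plain SO tgds.}
A \emph{rule} has the form $\phi\rightarrow\psi$. The \emph{body} $\phi$ is a
conjunction of source atoms over variables. The \emph{head} $\psi$ is a
conjunction of target atoms whose arguments are variables of~$\phi$ or terms
$f(\vec x)$, with $\vec x$ a tuple of variables of~$\phi$. A \emph{plain SO tgd},
or simply a \emph{mapping}, is a finite set of rules. A pair $(I,K)$ of a source
and a target instance \emph{satisfies} it if the function symbols have an
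interpretation under which, for every match of a body in~$I$, the corresponding
head holds in~$K$. The conjunction $P\wedge Q$ is the union of the two sets of
rules, after renaming function symbols apart. A mapping is \emph{unary} if all
its function symbols are unary, and \emph{linear} if every body is a single atom.

\paragraph{Simpler languages.}
A \emph{GLAV mapping} is a finite set of source-to-target tgds
$\forall\vec x\,(\phi\rightarrow\exists\vec y\,\psi)$, where $\phi$ and $\psi$
are conjunctions of source and target atoms, without function symbols. It is
\emph{GAV} if there are no existential variables, and \emph{LAV} if each $\phi$ is
a single atom. In a \emph{nested GLAV mapping}, a conjunct of $\psi$ may again be
a formula of this form, recursively. We view all of these as plain SO tgds by
Skolemization: each existential variable becomes a fresh function symbol, applied
to the universal variables in scope, in the order of their quantification.

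\paragraph{Implication and the chase.}
We write $Q\models P$ if every pair that satisfies $Q$ satisfies~$P$, and call the
mappings \emph{logically equivalent} if each implies the other. The \emph{chase}
$P(I)$ consists of the head facts for all matches of bodies in~$I$, with each
ground term $f(\vec a)$ regarded as a null. The following is
standard~\cite{FKPT05,APRR13}.

\begin{proposition}\label{prop:chase}
A pair $(I,K)$ satisfies $P$ iff $P(I)\to K$. Hence $Q\models P$ iff
$P(I)\to Q(I)$ for every source instance~$I$.
\end{proposition}

\begin{proof}
An interpretation of the function symbols gives a homomorphism by evaluating
terms. A homomorphism gives an interpretation on the terms of $P(I)$, which we
extend arbitrarily. For the second claim, take $K=Q(I)$ in one direction, and
compose homomorphisms in the other.
\end{proof}

In particular, implication and equivalence are in~$\Pi^0_1$. Two mappings are
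\emph{CQ-equivalent} if they give the same certain answers to all CQs on all
sources. For SO tgds, this holds iff their chases on every source have
homomorphisms to each other~\cite{FKNP08}. So the two notions of equivalence
coincide for plain SO tgds, and we simply say \emph{equivalent}.

\section{Reducing Implication to Distances}\label{sec:distance}

In this section we explain how homomorphisms compare distances, and we define the
mappings whose implication we will study.

\paragraph{Marked graphs.}
From now on our constructions use a target schema with a binary relation $G$ and
unary relations $S$ and~$T$. A \emph{marked graph} is a target instance in which
$G$ is symmetric and has a loop on every element. We write $\delta(A)$ for the
least length of a walk in $A$ from an $S$-node to a $T$-node, with
$\delta(A)=\infty$ if there is none. We ignore loops when speaking of paths and
neighbors.

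\begin{lemma}\label{lem:distance}
Let $A$ and $B$ be marked graphs such that $A$ contains only nulls. Assume that
each of $G,S,T$ is nonempty in $B$ if it is nonempty in~$A$. Then $A\to B$ iff
$\delta(B)\le\delta(A)$.
\end{lemma}

\begin{proof}
Homomorphisms send walks to walks, which gives one direction. Conversely, if
$\delta(A)=\infty$, then no connected component of $A$ contains both marks. We
send each component to a single node of $B$ that has the required mark, if any.

Otherwise, let $b_0,\dots,b_d$ be a walk in $B$ from an $S$-node to a $T$-node,
with $d\le\delta(A)$. Send each node of $A$ to $b_{\min(d,j)}$, where $j$ is its
distance (possibly infinite) from the set of $S$-nodes. The indices of adjacent
nodes differ by at most one, so $G$ is preserved. The $S$-nodes go to $b_0$ and the
$T$-nodes go to~$b_d$.
\end{proof}

\paragraph{Links.}
Let $\Gamma$ be a finite alphabet with two special letters $\bos$ and~$\eos$. The
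source schema has a binary relation $E_\sigma$ for each $\sigma\in\Gamma$. A
\emph{port} is a unary function symbol~$p$, and we think of $p(a)$ as a copy of the
source value~$a$.

A \emph{link} is a tuple $\lambda=(p,\sigma,p',c)$, where $p,p'$ are ports,
$\sigma\in\Gamma$, and $c\ge1$ is an integer \emph{cost}. It stands for the
following rule. Let $\lambda_0=p$ and $\lambda_c=p'$, and let
$\lambda_1,\dots,\lambda_{c-1}$ be fresh unary symbols. Let $\tau_j$ be the term
$\lambda_j(x)$ if $j<c/2$, and $\lambda_j(y)$ otherwise. The rule is
\[
E_\sigma(x,y)\ \rightarrow\ \bigwedge_{|i-j|\le1}G(\tau_i,\tau_j).
\]
It draws a path of length $c$ from $p(x)$ to $p'(y)$. Exactly one edge of this path
joins a term in $x$ to a term in~$y$, and we call it the \emph{crossing edge}.

Without keys, a walk can use several crossing edges in a row. A
\emph{$\sigma$-zigzag} in $I$ is a sequence $z_0,\dots,z_\ell$ such that $I$
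contains $E_\sigma(z_i,z_{i+1})$ for even $i<\ell$, and $E_\sigma(z_{i+1},z_i)$ for
odd $i<\ell$.

\begin{lemma}\label{lem:zigzag}
If $z_0,\dots,z_\ell$ is a $\sigma$-zigzag with $\ell$ odd, then the link
$(p,\sigma,p',c)$ produces a walk of length $c+\ell-1$ from $p(z_0)$ to
$p'(z_\ell)$.
\end{lemma}

\begin{proof}
Follow the path of the first fact up to its crossing edge, take the crossing edges
of the $\ell$ facts in turn, and finish along the path of the last fact.
\end{proof}

\paragraph{The base mappings.}
We use three \emph{main ports} $s,f,t$. Let $f^-_\sigma$ be $s$ if $\sigma=\bos$,
and $f$ otherwise. Let $f^+_\sigma$ be $t$ if $\sigma=\eos$, and $f$ otherwise. The
\emph{base link} of $\sigma$ is $(f^-_\sigma,\sigma,f^+_\sigma,3)$. For a fact
$E_\sigma(x,y)$, it draws a path that we write
\[
f^-_\sigma(x),\quad \pout_\sigma(x),\quad \pin_\sigma(y),\quad f^+_\sigma(y).
\]
The mapping $P_1$ consists of the base links and the rules
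\[
E_{\bos}(x,y)\rightarrow S(s(x)),\qquad E_{\eos}(x,y)\rightarrow T(t(y)).
\]
It is unary and linear, and it depends only on~$\Gamma$. For the rewriting
problem we will also need the variant $P_2$, in which the two inner terms are
$\pout_\sigma(x,y)$ and $\pin_\sigma(x,y)$. In $P_2$, paths drawn for different
facts share no inner node.

A word $w=\sigma_1\cdots\sigma_n$ is \emph{well formed} if $\sigma_1=\bos$,
$\sigma_n=\eos$, and these two letters occur nowhere else. Its \emph{word
instance} $I_w$ has the facts $E_{\sigma_i}(i-1,i)$ for $1\le i\le n$. Both
$P_1(I_w)$ and $P_2(I_w)$ are paths of length $3n$, from their only $S$-node to
their only $T$-node.

\section{Doing without Keys}\label{sec:keys}

We now build a mapping that fails to imply the base mappings exactly when some
word satisfies a given set of arithmetic conditions.

\begin{definition}
A \emph{test} consists of:
\begin{itemize}
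\item a \emph{pattern} $\iota_0A_1^*\iota_1\cdots A_r^*\iota_r$, with $r\ge1$,
letters $\iota_i\in\Gamma$, and possibly empty sets
$A_i\subseteq\Gamma\setminus\{\iota_{i-1},\iota_i\}$;
\item \emph{weights} $\omega_i\colon A_i\to\{-1,0,1\}$ for $1\le i\le r$, and a
\emph{constant} $k\in\{-1,0,1\}$.
\end{itemize}
An \emph{occurrence} of the test in a word is a factor
$\iota_0v_1\iota_1\cdots v_r\iota_r$ with $v_i\in A_i^*$. Its \emph{value} is
$k+\sum_i\omega_i(v_i)$, where $\omega_i$ is extended additively to words. For a
finite set $\Theta$ of tests, $L(\Theta)$ is the set of well-formed words in which
every occurrence of every test of $\Theta$ has nonnegative value.
\end{definition}

\begin{example}
Take the pattern $\#a^*\#a^*\#$ and the constant $0$, with weight $-1$ in the first
block and $+1$ in the second. This test says that consecutive blocks never get
shorter. Adding the opposite test forces them to have equal length.
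\end{example}

\begin{theorem}\label{thm:tests}
Given $\Gamma$ and $\Theta$, we can compute a unary linear mapping $Q_\Theta$ such
that the following hold for $P\in\{P_1,P_2\}$:
\begin{enumerate}
\item If $w\in L(\Theta)$, then $P(I_w)\not\to Q_\Theta(I_w)$.
\item If $P(I)\not\to Q_\Theta(I)$ for some source $I$, then
$L(\Theta)\neq\emptyset$. If $P=P_2$, there is moreover $w\in L(\Theta)$ such that
$I_w$ has a match in $I$ and $\delta(P_2(I))=3|w|$.
\end{enumerate}
In particular, $Q_\Theta\models P$ iff $L(\Theta)=\emptyset$.
\end{theorem}

The mapping $Q_\Theta$ will contain the routes of $P$, lengthened by one edge. It
will save that edge whenever a route changes direction or fails a test.

\paragraph{Blowing up the base mapping.}
The mapping $Q_\Theta$ has three groups of rules.
\begin{itemize}
\item (Base): The base links and the $S$-rule of~$P_1$. With a new port $e$, we
replace the $T$-rule by
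\[
E_{\eos}(x,y)\rightarrow G(t(y),e(y))\wedge G(e(y),t(y))\wedge G(e(y),e(y))\wedge T(e(y)).
\]
\item (Spurs): With two new ports $g$ and $h$, the links
$(f^-_\sigma,\sigma,g,1)$ and $(h,\sigma,f^+_\sigma,1)$ for all $\sigma\in\Gamma$.
Thus $g(a)$ is a copy of $a$ that keeps only its incoming facts, and $h(a)$ is a
copy that keeps only its outgoing facts.
\item (Tests): For each test, with new ports $p_1,\dots,p_r$, the links
\[
\begin{array}{ll}
(f^-_{\iota_0},\ \iota_0,\ p_1,\ 3+k), &\\
(p_i,\ \alpha,\ p_i,\ 3+\omega_i(\alpha)) & \text{for } 1\le i\le r \text{ and } \alpha\in A_i,\\
(p_i,\ \iota_i,\ p_{i+1},\ 3) & \text{for } 1\le i<r,\\
(p_r,\ \iota_r,\ f^+_{\iota_r},\ 3). &
\end{array}
\]
\end{itemize}
Along an occurrence of a test, the costs of these links add up to three times the
length of the occurrence, plus its value.

Both $P(I)$ and $Q_\Theta(I)$ are marked graphs of nulls, with the same nonempty
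relations. By Lemma~\ref{lem:distance}, we therefore have
\begin{equation}\label{eq:crit}
P(I)\to Q_\Theta(I)\quad\text{iff}\quad\delta(Q_\Theta(I))\le\delta(P(I)).
\end{equation}
A \emph{main node} is a node of the form $s(a)$, $f(a)$, or $t(a)$. We prove the
two points of the theorem in turn.

\begin{proof}[Proof of Theorem~\ref{thm:tests}, point 1]
Let $n=|w|$. The main nodes of $Q_\Theta(I_w)$ are $m_0=s(0)$, $m_i=f(i)$ for
$0<i<n$, and $m_n=t(n)$. Apart from the edge to $e(n)$, the graph is a union of
paths, one for each link and each fact with the letter of that link. These paths
share no inner node, because each value has at most one incoming and one outgoing
fact. For the same reason, each node $g(i)$ or $h(i)$ has just one neighbor.

A test port $p_i$ has, for each letter, at most one link entering it and at most
one link leaving it, since $A_i$ contains neither $\iota_{i-1}$ nor~$\iota_i$. So
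each node $p_i(j)$ lies on at most one path coming from position $j-1$, and on at
most one path going to position $j+1$.

Now consider a simple path that joins $m_i$ to $m_j$, with $i<j$, and has no main
node in its interior. By the above, it is either the path of a base link, or it
follows the links of one test along an occurrence $\sigma_{i+1}\cdots\sigma_j$. As
$w\in L(\Theta)$, its length is at least $3(j-i)$ in both cases. Hence the distance
from $m_0$ to $m_n$ is at least~$3n$.

The only $S$-node is $m_0$. The only $T$-node is $e(n)$, whose only neighbor
is~$m_n$. Thus $\delta(Q_\Theta(I_w))\ge3n+1>\delta(P(I_w))$, and we conclude
by~\eqref{eq:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tests}, point 2]
By~\eqref{eq:crit}, $\delta(P(I))$ is finite. Fix a shortest walk $\pi$ in $P(I)$
from an $S$-node to a $T$-node. It is a simple path. All $s$-nodes are in $S$ and
all $t$-nodes are in~$T$, so every main node in its interior is an $f$-node.

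The base links reproduce $\pi$ in $Q_\Theta(I)$; for $P_2$, we drop one argument of
each inner term. One more edge then reaches a $T$-node. Call a \emph{shortcut} a
walk of $Q_\Theta(I)$ that joins two main nodes of $\pi$ and is strictly shorter
than the part of $\pi$ between them. A shortcut would give
$\delta(Q_\Theta(I))\le\delta(P(I))$. So there is no shortcut.

Cut $\pi$ at its main nodes, and call the pieces \emph{moves}. The interior of a
move alternates between $\pout_\sigma$-nodes and $\pin_\sigma$-nodes, for a single
letter $\sigma$, its \emph{label}. If the move has $\ell$ crossing edges, then
$\ell\ge1$ because $\pi$ is simple, and the move has length $\ell+2$. Let
$z_0,\dots,z_\ell$ be the source values that it visits. We distinguish four kinds
of moves, according to their first and last inner nodes:
\begin{itemize}
\item If both are $\pout$-nodes, then the spurs give the walk
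$f^-_\sigma(z_0),g(z_1),f^-_\sigma(z_2),\dots,f^-_\sigma(z_\ell)$ of length~$\ell$.
This is a shortcut, so this case does not occur.
\item If both are $\pin$-nodes, then
$f^+_\sigma(z_0),h(z_1),f^+_\sigma(z_2),\dots,f^+_\sigma(z_\ell)$ is a shortcut, so
this case does not occur either.
\item If the first is an $\pout$-node and the last is an $\pin$-node, we call the
move \emph{forward}. It goes from $f^-_\sigma(z_0)$ to $f^+_\sigma(z_\ell)$ along a
$\sigma$-zigzag with $\ell$ odd.
\item Otherwise it is the reverse of such a move, and we call it \emph{backward}.
\end{itemize}

We claim that all moves are forward. The first one is, because the only neighbor
of an $s$-node is an $\pout_{\bos}$-node. If some move is backward, then there is a
forward move followed by a backward move. They meet at some node $f(b)$, and have
lengths $\ell+2$ and $\ell'+2$. Apply Lemma~\ref{lem:zigzag} to the spurs that end
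in~$g$. The start of the first move is joined to $g(b)$ by a walk of length~$\ell$,
and the end of the second move is joined to $g(b)$ by a walk of length~$\ell'$.
Together they form a shortcut, which proves the claim.

Let $w$ be the sequence of labels of the moves. A forward move starts at an
$s$-node iff its label is~$\bos$, and ends at a $t$-node iff its label is~$\eos$.
So $w$ is well formed.

Suppose that a test has an occurrence of negative value in~$w$. We follow the links
of the test along the corresponding moves, using Lemma~\ref{lem:zigzag}. A move of
length $\ell+2$ is replaced by a walk of length $(\ell+2)+(c-3)$, where $c$ is the
cost of the link used. The numbers $c-3$ add up to the value of the occurrence, so
we obtain a shortcut. This is impossible, and hence $w\in L(\Theta)$.

Finally, if $P=P_2$, then every move has $\ell=1$ and comes from a single fact.
These facts form a match of $I_w$ in~$I$, and $\pi$ has length~$3|w|$.
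\end{proof}

\section{Doing without Function Symbols}\label{sec:functions}

The functions of $Q_\Theta$ serve only to make a fixed number of copies of each
source value. We now show that the source can supply these copies itself. The
result holds for all unary mappings.

\begin{theorem}\label{thm:blowup}
Given a plain SO tgd $P$ and a unary plain SO tgd $Q$, we can compute a plain SO
tgd $P^\sharp$ and a GAV mapping $Q^\sharp$ such that $Q\models P$ iff
$Q^\sharp\models P^\sharp$. If $P$ and $Q$ are linear, then so are $P^\sharp$
and~$Q^\sharp$.
\end{theorem}

\paragraph{Widening the schema.}
Let $g_1,\dots,g_m$ be the function symbols of~$Q$. We multiply the arity of every
source relation by $m+1$, and associate with each variable $x$ a block of
variables $x^0,\dots,x^m$. In both mappings, we replace each variable in a body by
its block, and we replace $x$ by $x^0$ when it is directly an argument of a head
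atom. To obtain $P^\sharp$, we further replace each variable inside a function term
by its block. To obtain $Q^\sharp$, we instead replace each term $g_j(x)$ by the
variable~$x^j$. Thus $Q^\sharp$ has no function symbols.

\begin{example}
If $Q$ is $E(x,y)\rightarrow G(g_1(x),g_2(y))$, then $Q^\sharp$ is
$E(x^0,x^1,x^2,y^0,y^1,y^2)\rightarrow G(x^1,y^2)$.
\end{example}

We can translate instances in both directions. The \emph{blow-up} $I^\sharp$ of an
instance $I$ replaces, in every fact, each value $a$ by a block of distinct copies
$(a,0),\dots,(a,m)$. The \emph{contraction} $J^\circ$ of an instance $J$ of the wide
schema reads each block of $m+1$ positions in a fact as one constant. The matches
of a widened body in $J$ correspond exactly to the matches of the original body
in~$J^\circ$, and $(I^\sharp)^\circ$ is a renaming of~$I$.

As in~\cite{AB22}, we transport a counterexample in one direction by blowing it up.
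In the other direction we use a homomorphism that forgets which copies were made.

\begin{lemma}\label{lem:transport}
For all instances $I$ and $J$ of the respective schemas:
\begin{enumerate}
\item If $P(I)\not\to Q(I)$, then $P^\sharp(I^\sharp)\not\to Q^\sharp(I^\sharp)$.
\item If $P^\sharp(J)\not\to Q^\sharp(J)$, then $P(J^\circ)\not\to Q(J^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first point, $P^\sharp(I^\sharp)$ is obtained from $P(I)$ by renaming nulls
and renaming each constant $a$ to $(a,0)$. Likewise, $Q^\sharp(I^\sharp)$ is obtained
from $Q(I)$ by renaming $a$ to $(a,0)$ and $g_j(a)$ to $(a,j)$. Both renamings are
injective. A homomorphism from $P^\sharp(I^\sharp)$ to $Q^\sharp(I^\sharp)$ fixes
the values $(a,0)$, so undoing the renamings gives one from $P(I)$ to~$Q(I)$.

For the second point, let $\eta$ be a homomorphism from $P(J^\circ)$ to
$Q(J^\circ)$. Let $\rho$ send each block $\vec a=(a_0,\dots,a_m)$ to~$a_0$, and each
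null $g_j(\vec a)$ to~$a_j$. By the definition of $Q^\sharp$, the map $\rho$ sends
facts of $Q(J^\circ)$ to facts of $Q^\sharp(J)$.

The instance $P^\sharp(J)$ has the same nulls as $P(J^\circ)$, up to the grouping of
arguments into blocks. It is obtained from $P(J^\circ)$ by replacing each constant
$\vec a$ by $a_0=\rho(\eta(\vec a))$. Hence the map that is $\rho\circ\eta$ on nulls
and the identity on constants is a homomorphism from $P^\sharp(J)$
to~$Q^\sharp(J)$.
\end{proof}

Theorem~\ref{thm:blowup} follows from this lemma and
Proposition~\ref{prop:chase}. We also record that, when all arguments of head atoms
of $P$ are function terms, as in $P_1$ and~$P_2$, the instances $P^\sharp(J)$ and
$P(J^\circ)$ are isomorphic and contain only nulls.

\section{Undecidability Using the Simplifications}\label{sec:undec}

It remains to write tests that describe computations, and to draw the
consequences.

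\paragraph{Counter machines.}
A \emph{counter machine} has finite sets of states, counters, and transitions. A
transition changes the state and either increments a counter, decrements a positive
counter, or checks that a counter is zero. Machines are deterministic: at most one
transition is enabled in each configuration. On input $N$, the machine starts in its
initial state, with $N$ in a designated input counter and $0$ in the others. It
\emph{halts} if it reaches its final state, which has no outgoing transition.

From an index of a recursively enumerable set, one can compute a machine that halts
exactly on that set~\cite{Min67}. So there is a fixed machine whose halting set is
$\Sigma^0_1$-complete, and it is $\Sigma^0_2$-complete to decide whether a given
machine halts on only finitely many inputs~\cite{Soa87}.

\begin{lemma}\label{lem:machine}
Given a counter machine, we can compute an alphabet $\Gamma$ and a set $\Theta$ of
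tests such that $L(\Theta)$ is finite iff the machine halts on only finitely many
inputs. Given also $N$, we can compute a set $\Theta_N$ of tests over the same
alphabet such that $L(\Theta_N)\ne\emptyset$ iff the machine halts on~$N$.
\end{lemma}

\begin{proof}
The alphabet consists of the set $C$ of counters and of the \emph{delimiters}, which
are the transitions and the letters $\bos,\eos$. We say that $\bos$ ends in the
initial state and that $\eos$ starts in the final state. A well-formed word
decomposes uniquely as $\bos\,u_0\,\iota_1\,u_1\cdots\iota_n\,u_n\,\eos$, with
transitions $\iota_j$ and blocks $u_j\in C^*$. We read $|u_j|_a$, the number of
occurrences of $a$ in $u_j$, as the value of counter $a$ after $j$ steps.

For all delimiters $\iota\ne\eos$ and $\iota',\iota''\ne\bos$, and all $a\in C$, the
set $\Theta$ has the following tests. We describe each by the value that it gives to
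an occurrence with blocks $v_1$ and~$v_2$.
\begin{itemize}
\item If $\iota$ does not end in the state where $\iota'$ starts: the pattern
$\iota C^*\iota'$, with value~$-1$.
\item If $\iota'$ checks that $a$ is zero, or if $\iota=\bos$ and $a$ is not the input
counter: the pattern $\iota C^*\iota'$, with value $-|v_1|_a$.
\item If $\iota'$ is a transition that changes $a$ by $d\in\{-1,0,1\}$: the pattern
$\iota C^*\iota'C^*\iota''$, once with value $|v_2|_a-|v_1|_a-d$ and once with the
opposite value.
\end{itemize}
These tests check the states, the zero conditions, and the counter updates. So
$L(\Theta)$ consists of the words that describe halting runs. Each input has at most
one halting run, and each such run has a finite nonzero number of descriptions. This
proves the first claim.

For the second claim, let $a$ be the input counter. A test with constant $-1$ and
with all sets $A_i$ empty forbids a factor. We obtain $\Theta_N$ from $\Theta$ by
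forbidding $\bos a^{N+1}$, and $\bos a^j\sigma$ for all $j<N$ and $\sigma\ne a$. This
forces $u_0=a^N$.
\end{proof}

\subsection{Equivalence}

We can now prove our first main result.

\begin{theorem}\label{thm:equiv}
Logical equivalence and CQ-equivalence of plain SO tgds are $\Pi^0_1$-complete.
This holds already for unary linear mappings over fixed schemas of arity at most
two. Further, there is a fixed unary linear mapping $P$ for which deciding
$Q\models P$, given a unary linear mapping~$Q$, is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Membership was noted in Section~\ref{sec:prelim}. Fix a machine with a
$\Sigma^0_1$-complete halting set. This fixes $\Gamma$, and hence the schemas and
$P=P_1$. Given $N$, let $Q=Q_{\Theta_N}$. By Theorem~\ref{thm:tests} and
Lemma~\ref{lem:machine}, we have $Q\models P$ iff the machine does not halt on~$N$.
Finally, $Q\models P$ iff $Q$ is equivalent to $Q\wedge P$.
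\end{proof}

Applying Theorem~\ref{thm:blowup} to the same $P$ and $Q$, and comparing $Q^\sharp$
with $Q^\sharp\wedge P^\sharp$, we immediately obtain the following.

\begin{theorem}\label{thm:gav}
Given a linear plain SO tgd and a mapping that is both GAV and LAV, it is
$\Pi^0_1$-complete to decide whether the second implies the first. It is also
$\Pi^0_1$-complete to decide whether they are equivalent.
\end{theorem}

\subsection{Rewriting}

We turn to the case where the simpler mapping is not given.

\begin{theorem}\label{thm:rewrite}
It is $\Sigma^0_2$-complete to decide whether a plain SO tgd is equivalent to some
GLAV mapping. It is also $\Sigma^0_2$-complete to decide whether it is equivalent to
some nested GLAV mapping. Both results hold already for linear mappings.
\end{theorem}

To rule out nested mappings, we use the criterion of~\cite{KPSS14}. A \emph{path of
nulls} is a sequence of distinct nulls in which any two consecutive ones occur in a
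common fact.

\begin{lemma}\label{lem:nested}
If $M$ is a nested GLAV mapping with $F$ Skolem symbols, then every path of nulls in
a chase $M(J)$ has fewer than $2^F$ members.
\end{lemma}

\begin{proof}
Order the symbols linearly. Write $f(\vec a)\preceq f'(\vec b)$ if $\vec a$ is a
proper prefix of $\vec b$, or if $\vec a=\vec b$ and $f\le f'$. This is a partial
order. The nulls below any given null form a chain with at most one null per symbol.
Two nulls in a common fact are comparable, because the argument lists of the terms
in a Skolemized head atom are prefixes of one another.

Every nonempty path has a least member. Indeed, let $u$ be a minimal member. If
$u\preceq v$ and $v'$ is next to $v$ on the path, then $v'$ is comparable to~$v$,
hence to~$u$, so $u\preceq v'$. Removing $u$ leaves at most two paths, whose longest
chains are strictly shorter. By induction, a path whose chains have at most $F$
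members has at most $2^F-1$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rewrite}]
Both problems are in $\Sigma^0_2$, because we can guess the rewriting and
equivalence is in~$\Pi^0_1$. For hardness, take a counter machine and the set
$\Theta$ of Lemma~\ref{lem:machine}. Apply the construction of
Section~\ref{sec:functions} to $P=P_2$ and $Q=Q_\Theta$, and let
$M=P^\sharp\wedge Q^\sharp$. We show that $M$ is equivalent to a GLAV mapping if
$L(\Theta)$ is finite, and to no nested GLAV mapping otherwise. This proves both
claims.

\emph{Suppose that $L(\Theta)$ is finite.} For each $w\in L(\Theta)$, let $\chi_w$ be
the source-to-target tgd whose body is $I_w^\sharp$, with its values as universal
variables, and whose head is $P(I_w)$, with its nulls as existential variables. Let
$M'$ be the GLAV mapping consisting of $Q^\sharp$ and all the~$\chi_w$.

We have $M\models M'$. Indeed, a match of $I_w^\sharp$ in a source $J$ induces a
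homomorphism from $P^\sharp(I_w^\sharp)$, which is isomorphic to $P(I_w)$,
to~$P^\sharp(J)$. So the head of $\chi_w$ holds in every target that satisfies $M$
with~$J$.

For the converse, we must show that $P^\sharp(J)\to M'(J)$ for every source~$J$. This
is clear if $P^\sharp(J)\to Q^\sharp(J)$. Otherwise, $P(J^\circ)\not\to Q(J^\circ)$ by
Lemma~\ref{lem:transport}. By Theorem~\ref{thm:tests}, there is then $w\in L(\Theta)$
such that $I_w$ has a match in $J^\circ$ and $\delta(P(J^\circ))=3|w|$. This match
gives a match of $I_w^\sharp$ in~$J$, so $M'(J)$ contains a copy of $P(I_w)$. As
$\delta(P(I_w))=3|w|$, Lemma~\ref{lem:distance} maps $P(J^\circ)$ into this copy.
Since $P^\sharp(J)$ is isomorphic to $P(J^\circ)$, we are done.

\emph{Suppose that $L(\Theta)$ is infinite}, and that $M$ is equivalent to a nested
GLAV mapping $M'$ with $F$ Skolem symbols. Choose $w\in L(\Theta)$ with $|w|\ge2^F$,
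and let $J=I_w^\sharp$. The chase $M(J)$ is the disjoint union of $Q^\sharp(J)$, which
contains only constants, and of $P^\sharp(J)$, which is a path of $3|w|+1$ nulls from
its only $S$-node to its only $T$-node. By Theorem~\ref{thm:tests} and
Lemma~\ref{lem:transport}, we have $P^\sharp(J)\not\to Q^\sharp(J)$.

By Proposition~\ref{prop:chase}, there are homomorphisms $\eta$ from $M(J)$ to
$M'(J)$ and $\eta'$ from $M'(J)$ to $M(J)$. The path $P^\sharp(J)$ is connected, so
$\eta'\circ\eta$ sends it into one of the two parts of $M(J)$, and this part must be
the path itself. The map fixes both ends and does not increase distances, so it is
the identity on the path. Hence $\eta$ is injective on the path. It also sends the
nodes of the path to nulls, because $\eta'$ fixes constants. So $M'(J)$ has a path of
$3|w|+1$ nulls, contradicting Lemma~\ref{lem:nested}.
\end{proof}

It follows that no computable function bounds the size of a smallest rewriting. Such
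a bound would leave finitely many candidates, and would put the problem
in~$\Pi^0_1$.

We close with a consequence that does not mention second-order syntax. The
\emph{composition} of two mappings consists of the pairs $(I,K)$ for which there is
an intermediate instance $K'$ such that $(I,K')$ satisfies the first mapping and
$(K',K)$ satisfies the second.

\begin{corollary}
Given a LAV mapping and a GAV mapping, it is $\Sigma^0_2$-hard to decide whether their
composition is logically equivalent to some GLAV mapping.
\end{corollary}

\begin{proof}
We write a linear plain SO tgd $M$ as such a composition, in the standard
way~\cite{FKPT05,AFN11}. The intermediate schema has a copy of each source relation,
and a relation $R_f$ for each function symbol~$f$. The LAV mapping copies the source.
It also has the tgd $\phi\rightarrow\exists z\,R_f(\vec x,z)$ for each rule
$\phi\rightarrow\psi$ of $M$ and each term $f(\vec x)$ of~$\psi$. The GAV mapping has
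the rules of $M$ over the copied relations, with each term $f(\vec x)$ replaced by a
new variable $z$, and with the atom $R_f(\vec x,z)$ added to the body.

If $(I,K)$ satisfies $M$, then the copy of $I$ and the graphs of the functions,
restricted to the terms of $M(I)$, form an intermediate instance. Conversely, given
an intermediate instance, choosing one $R_f$-witness for each term of $M(I)$ gives a
homomorphism from $M(I)$ to~$K$. We conclude by Theorem~\ref{thm:rewrite}.
\end{proof}

\section{Summary and Conclusion}

We have shown that equivalence of plain SO tgds is undecidable without source
constraints, and that the rewriting problems into GLAV and nested GLAV mappings are
$\Sigma^0_2$-complete. Although these mappings cannot count witnesses, they can
compare distances. Blowing up values then takes over the roles played by keys and by
the function symbols of the implying mapping. Some questions remain.

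\paragraph{Arity.}
Theorem~\ref{thm:equiv} uses fixed schemas and unary functions. The blow-up of
Section~\ref{sec:functions}, however, increases arities by a factor that depends on
the mapping. We do not know whether Theorems~\ref{thm:gav} and~\ref{thm:rewrite}
still hold when all function symbols are unary.

\paragraph{Exported values.}
In the proof of Theorem~\ref{thm:rewrite}, long paths of nulls are absorbed by paths
of constants. Our argument says nothing about rewriting mappings that, like the one
of Example~\ref{ex:pseudo}, never copy a source value to the target.

\end{document}
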